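\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,amsmath,mathtools,enumitem,hyperref}
\setenumerate[1]{label=\upshape(\roman*)}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Leb}{\operatorname{Leb}}
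\newcommand{\Rem}{\operatorname{Rem}}
\renewcommand{\=}{\coloneqq}

\begin{document}
\title[Stability of ground states for Dini potentials]{Stability of ground states for Dini potentials:\\ the critical exponent four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Li, and Sun proved that the equilibrium states of a generic Dini potential on the full shift converge at zero temperature with a large deviation principle. They left open whether the maximizing measure is unique on an open and dense set. For variations decaying like $n^{-\alpha}$, we show that each of these three properties holds on an open and dense set if and only if $\alpha\ge4$. For $\alpha\ge4$, the typical maximizing measure is unchanged by small perturbations, although it need not be periodic. For $1<\alpha<4$, all three properties fail densely in a nonempty open set.
\end{abstract}

\maketitle
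\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article asks how regular potentials must be for a typical ground state to be stable.

Let $(\Sigma,\sigma)$ be the full shift on $\Sigma\=\{0,1\}^{\N}$, and let $H^\omega$ be the Banach space of potentials with modulus of continuity $\omega$. For a Dini modulus $\omega$, Jiang, Li, and Sun \cite{JLS26} showed that the equilibrium states $\mu_{\beta\phi}$ of a generic $\phi\in H^\omega$ converge as $\beta\to+\infty$ and satisfy a large deviation principle. They also disproved Typical Periodic Optimization (TPO) for the moduli $\omega_\alpha(t)=(1-\log_2t)^{-\alpha}$ with $1<\alpha<2$. In the H\"older category it is TPO that upgrades ``generic'' to ``open and dense''. Whether uniquely maximizing potentials still contain an open and dense set in the Dini category is left open in \cite[Subsection~1.2]{JLS26}.

Write $a_n\=\omega(2^{-n})$. We say that $\omega$ has \emph{exponent} $\alpha\in(0,+\infty)$ if all $a_n$ are positive and $a_{2n}/a_n\to2^{-\alpha}$. This covers $\omega_\alpha$, and more generally $a_n\sim n^{-\alpha}(\log n)^b$ for any $b\in\R$. A potential is \emph{locked} at a measure $\mu$ if $\mu$ is the unique maximizing measure of every potential in some neighborhood of it in $H^\omega$.

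\begin{theorem*}[Stability threshold]
Let $\omega$ be a Dini modulus of continuity with exponent $\alpha$. The following are equivalent:
\begin{enumerate}
\item $\alpha\ge4$.
\item The locked potentials form an open and dense subset of $H^\omega$.
\item The maximizing measure is unique on an open and dense subset of $H^\omega$.
\item $\mu_{\beta\phi}$ converges as $\beta\to+\infty$ for all $\phi$ in an open and dense subset of $H^\omega$.
\item $\{\mu_{\beta\phi}\}$ satisfies a large deviation principle for all $\phi$ in an open and dense subset of $H^\omega$.
\end{enumerate}
\end{theorem*}

Theorem~\ref{t:A} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. Statement (iii) implies (iv) because accumulation points of $\mu_{\beta\phi}$ are maximizing. It implies (v) by the first theorem of \cite[Subsection~1.2]{JLS26}, which gives the large deviation principle for every Dini potential with a unique maximizing measure. Theorem~\ref{t:C} shows that (iv) and (v) both fail when $\alpha<4$.

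So the genericity statement in the main theorem of \cite{JLS26} improves to an open and dense one exactly when $\alpha\ge4$. We do not treat moduli without a finite exponent, or expanding maps other than the full shift.

\subsection{Backgrounds}

Uniqueness of the maximizing measure is generic in very general function spaces \cite{Je06}; see \cite{JLLZ25} for the size of the exceptional set. Open and dense uniqueness is a finer matter. For Lipschitz potentials over expanding maps it follows from Contreras' proof \cite{Co16} of the conjecture of Yuan and Hunt \cite{YH99}. Hao, Koval, and Li \cite{HKL26} recently showed that locking at a periodic orbit is also prevalent among Lipschitz potentials on subshifts of finite type. Among merely continuous potentials, non-uniqueness is dense \cite{Sh18}. Between these classes lie the examples of \cite{JLS26}, which are locked at the Fibonacci measure. They refute TPO, but they are stable and so do not decide the uniqueness question.

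Potentials whose equilibrium states diverge were constructed in the Lipschitz class by Chazottes and Hochman \cite{CH10} and by Coronel and Rivera-Letelier \cite{CR15}, and in the class of summable variations by Bissacot, Garibaldi, and Thieullen \cite{BGT18}. In the Lipschitz class such potentials are nowhere dense, by Contreras' theorem. Here they turn out to be dense in an open set.

\subsection{Stable and unstable ground states}

For large exponents, the role of periodic measures is played by the following class. We write $\fL_n(K)$ for the set of words of length $n$ allowed in a subshift $K$.

\begin{definition}[Rigid measure]\label{d:rigid}
An invariant probability measure $\mu$ with support $K$ is \emph{rigid} if there is $C\in\N$ such that for every $n\in\N$:
\begin{enumerate}
\item $\card\fL_n(K)\le Cn$;
\item each invariant probability measure giving full mass to $\fL_{Cn}(K)$ agrees with $\mu$ on all words of length $n$.
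\end{enumerate}
\end{definition}

This notion is unrelated to rigidity in spectral ergodic theory. A measure on an orbit of period $p$ is rigid, with $C=p+1$. The support of a rigid measure is uniquely ergodic.

\begin{thmx}[Typical locking]\label{t:A}
If $\omega$ has exponent $\alpha\ge4$, then the potentials that are locked at a rigid measure form an open and dense subset of $H^\omega$.
\end{thmx}

One cannot replace ``rigid'' by ``periodic'' for any exponent; see Remark~\ref{r:aperiodic}. The next result does not need the Dini condition.

\begin{thmx}[Robust instability]\label{t:B}
If $\omega$ has exponent $\alpha\in(0,4)$, then there is a nonempty open set $U\subseteq H^\omega$ such that:
\begin{enumerate}
\item No potential in $U$ is locked, and none has a periodic maximizing measure.
\item For each $\phi\in U$ there are arbitrarily small $t\in\R$ for which $\phi+t\one_{[1]}$ has two ergodic maximizing measures with disjoint supports.
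\end{enumerate}
\end{thmx}

\begin{thmx}[Locally dense divergence]\label{t:C}
If $\omega$ is Dini and has exponent $\alpha<4$, then $U$ in Theorem~\ref{t:B} can be chosen so that each $\phi$ in a dense subset of $U$ admits a clopen set $V\subseteq\Sigma$ with
\[
\limsup_{\beta\to+\infty}\mu_{\beta\phi}(V)=1\qquad\text{and}\qquad\liminf_{\beta\to+\infty}\beta^{-1}\log\mu_{\beta\phi}(V)<0.
\]
For such $\phi$, the equilibrium states neither converge nor satisfy a large deviation principle.
\end{thmx}

The last sentence holds because a large deviation principle forces $\beta^{-1}\log\mu_{\beta\phi}(V)$ to converge for every clopen set $V$.

\subsection{Overview of proofs}

\begin{enumerate}[leftmargin=4.2em]
\item[\textbf{Part a:}] \emph{Locking (Theorem~\ref{t:A}).} We add a small convex function of the word frequencies to $\nu\mapsto\int f\,\mathrm d\nu$, maximize, and linearize at the maximizer $\mu$. This device is familiar from variational principles in Banach spaces \cite{St78} and from nonlinear thermodynamic formalism \cite{BKL23}. Our function has three terms at each dyadic scale $n$.
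\begin{enumerate}[leftmargin=4.6em]
\item[\textbf{Step a.1:}] The first term produces nearly maximizing periodic orbits whose periods are linear in the scale at which they close.
\item[\textbf{Step a.2:}] The second term is quadratic. An orbit closing at scale $Rn$ loses energy of order $R^{-\alpha}a_n$, so its frequency ratios at scale $n$ are within about $R^{-\alpha/2}$ of those of $\mu$. These ratios are fractions with denominators $O(R)$, and distinct such fractions are at least about $R^{-2}$ apart. This comparison is the source of the exponent $4$.
\item[\textbf{Step a.3:}] The third term has unbounded curvature near a null set of badly approximable numbers. It settles the endpoint $\alpha=4$.
\end{enumerate}
\item[\textbf{Part b:}] \emph{Instability (Theorem~\ref{t:B}).} We build a tree of pairs of words, with about $R^2$ children at each node. Along an optimal branch, the normalized energy difference of the two words stays bounded, robustly in the potential. Its derivative in the direction $\one_{[1]}$ grows exponentially with the depth. A branch is therefore optimal for at most one value of $t$. The mechanism resembles the covering property of blenders \cite{BD96}.
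\item[\textbf{Part c:}] \emph{Divergence (Theorem~\ref{t:C}).} Extra penalties at sparse scales favor each region of $\Sigma$ at infinitely many temperatures. The idea of letting the entropic advantage alternate between scales comes from \cite{CH10}.
\end{enumerate}

\subsection{Organization of the article}

Section~\ref{s:prelim} contains closing lemmas and a locking criterion. Theorems~\ref{t:A}, \ref{t:B}, and~\ref{t:C} are proved in Sections~\ref{s:A}, \ref{s:B}, and~\ref{s:C}, respectively.

\subsection{Notation}

The metric is $d(x,y)\=2^{-n}$, where $n$ is the length of the longest common prefix of $x$ and $y$. We write $x|_n$ for the prefix of length $n$, $[u]$ for the cylinder of a word $u$, and $S_nf$ for Birkhoff sums. Put $\var_nf\=\sup\{|f(x)-f(y)|:x|_n=y|_n\}$. The norm of $H^\omega$ is
\[
\|f\|_\omega\=\|f\|_\infty+|f|_\omega,\qquad|f|_\omega\=\sup_{n\ge0}\var_nf/a_n.
\]
Let $\widetilde a_n\=\sum_{j>n}a_j$. The Dini condition is equivalent to $\widetilde a_0<+\infty$. For a nonempty closed set $K$, the function $p_K\=\omega(d(\cdot,K))$ satisfies $|p_K|_\omega\le1$, because $d$ is an ultrametric.

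Let $\cM$ be the set of invariant probability measures, and write $\nu(f)\=\int f\,\mathrm d\nu$. Put
\[
Q(f)\=\max_{\nu\in\cM}\nu(f),\qquad\Delta_f(\nu)\=Q(f)-\nu(f),\qquad D_n(\nu,\mu)\=\sum_{|u|=n}\bigl|\nu[u]-\mu[u]\bigr|.
\]
A measure $\nu$ is \emph{$f$-maximizing} if $\Delta_f(\nu)=0$. A set of words of equal length is identified with the union of its cylinders. The invariant measure on the orbit of $w^\infty$ is $\nu_w$. These measures are dense in $\cM$ \cite{Sig74}. We write $h_\nu$ for entropy, $P$ for pressure, and $\D\=\{1,2,4,\dots\}$.

From now on $\omega$ has exponent $\alpha$. Since $a_n$ is nonincreasing, for all $0<\alpha_1<\alpha<\alpha_2$ there is $C$ with
\begin{equation}\label{e:potter}
C^{-1}(n/m)^{\alpha_2}\le a_m/a_n\le C(n/m)^{\alpha_1}\qquad(1\le n\le m).
\end{equation}
Unnumbered positive constants $C$ and $c$ may change from line to line.

\section{Closing lemmas and a locking criterion}\label{s:prelim}

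In this section we collect the perturbation tools, and show that a rigid maximizing measure can always be locked.

\subsection{Perturbations and closing}

For integers $R\ge2$ and $J\ge1$, summing a geometric series in \eqref{e:potter} gives a constant $C$ with
\begin{equation}\label{e:geom}
\sum_{k\ge0,\ JR^k>n}a_{R^k}\le Ca_n\qquad(n\ge0).
\end{equation}

\begin{lemma}\label{l:sum}
Suppose that $h_k$ depends only on the first $JR^k$ coordinates and $\|h_k\|_\infty\le a_{R^k}$, for each $k\ge0$. Then $\|\sum_kh_k\|_\omega$ is bounded by a constant depending only on $\omega$, $J$, and $R$.
\end{lemma}
\begin{proof}
Only the terms with $JR^k>n$ contribute to $\var_n$. Apply \eqref{e:geom}.
\end{proof}

The next lemma is standard (cf.~\cite{Bou01,BQ07}).

\begin{lemma}[Closing]\label{l:closing}
Let $\alpha>1$ and $M>0$. There is $C_0$ such that the following holds whenever $|g|_\omega\le M$. There is a continuous $\overline g\le0$ with $\nu(\overline g)=-\Delta_g(\nu)$ for all $\nu\in\cM$, and
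\begin{equation}\label{e:dist}
|S_n\overline g(x)-S_n\overline g(y)|\le C_0ma_m\qquad\text{if }x|_{n+m}=y|_{n+m},\ m\ge1.
\end{equation}
If $K$ is the support of a $g$-maximizing measure, then:
\begin{enumerate}
\item If $x\in K$, $x|_m=(\sigma^px)|_m$, and $w=x|_p$, then $\Delta_g(\nu_w)\le C_0ma_m/p$.
\item If $\nu\in\cM$ gives full mass to $\fL_{2m}(K)$, then $\Delta_g(\nu)\le C_0a_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u(x)\=\sup_wS_{|w|}(g-Q(g))(wx)$, where $w$ ranges over all finite words, including the empty one. Comparing $wx$ with $w^\infty$ gives $0\le u\le M\widetilde a_0$. Also $\var_mu\le M\widetilde a_m$ and $\overline g\=g-Q(g)+u-u\circ\sigma\le0$. The left side of \eqref{e:dist} is at most $3M\widetilde a_m$, and $\widetilde a_m\le Cma_m$ by \eqref{e:potter}.

The function $\overline g$ vanishes on $K$. In (i), $x$ and $w^\infty$ share $p+m$ symbols, so \eqref{e:dist} applies. In (ii), \eqref{e:dist} gives $S_m\overline g\ge-C_0ma_m$ $\nu$-almost everywhere.
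\end{proof}

The following is a simple instance of the penalty argument used in \cite{YH99,Co16}.

\begin{lemma}[High powers]\label{l:power}
Let $\alpha>1$ and $M,\epsilon_0>0$. There is an integer $r\ge2$ with the following property. If $|g|_\omega\le M$ and a word $w^r$ is allowed in the support of a $g$-maximizing measure, then $\nu_w$ is maximizing for some $g'$ with $\|g'-g\|_\omega\le\epsilon_0$.
\end{lemma}
\begin{proof}
Put $\epsilon\=\epsilon_0/(1+a_0)$. By \eqref{e:potter} there is an integer $s\ge2$ with $3C_0sa_{sp}\le\epsilon a_{2p}$ for all $p\in\N$. Let $r\=2s$, $p\=|w|$, $\delta\=\Delta_g(\nu_w)$, and $\eta\=C_0sp\,a_{sp}$. Comparing $w^\infty$ with a point of the support that begins with $w^{2s}$, we get $sp\delta\le\eta$ from \eqref{e:dist}.

Let $F$ be the set of $x$ such that $x|_{2p}$ does not occur in $w^\infty$, and put $g'\=g-\epsilon a_{2p}\one_F$. It suffices to show that $G\=\overline g+\delta-\epsilon a_{2p}\one_F$ has nonpositive mean on each periodic orbit. Note that $G\le\delta$ everywhere and $G\le-2\eta/p$ on $F$. An orbit avoiding $F$ is the orbit of $w^\infty$. So we may assume that the orbit alternates between runs of times in $F$ and runs of times outside $F$.

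If two times outside $F$ are at most $p$ apart, the union of their windows of length $2p$ has period $p$, so all intermediate times are outside $F$. Each run in $F$ therefore has length at least $p$ and contributes at most $-2\eta$.

A run outside $F$ of length $l\le sp$ contributes at most $\eta$. If $l>sp$, write $l=jp+l'$ with $(s-1)p<l'\le sp$. The orbit follows a shift of $w^\infty$ for $l+2p-1\ge jp+sp$ symbols. The first $jp$ times contribute at most $\eta$ by \eqref{e:dist}, and the others at most $sp\delta\le\eta$. The total over a period is thus nonpositive.
\end{proof}

\subsection{Locking at rigid measures}

The \emph{Rauzy graph} $\Gamma_N(K)$ has edge set $\fL_N(K)$, and each edge goes from its prefix to its suffix of length $N-1$. A closed path spells a periodic sequence. We call the periodic measure given by a simple closed path an \emph{$N$-cycle}. Its period is at most $\card\fL_N(K)$. An invariant measure giving full mass to $\fL_N(K)$ defines a nonnegative circulation on $\Gamma_N(K)$. On words of length $N$, it therefore agrees with a convex combination of $N$-cycles.

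The next estimate has the same form as the energy transport estimate for the Fibonacci subshift in \cite{JLS26}. The use of cylinder discrepancies and flows on Rauzy graphs to prove it also follows that paper.

\begin{lemma}[Locking criterion]\label{l:lock}
Let $\mu$ be rigid with support $K$. There is $C$ such that
\[
|\nu(h)-\mu(h)|\le C|h|_\omega\,\nu(p_K)\qquad(h\in H^\omega,\ \nu\in\cM).
\]
Consequently, if $\mu$ is $g$-maximizing, then $g-\epsilon p_K$ is locked at $\mu$ for each $\epsilon>0$.
\end{lemma}
\begin{proof}
Let $J$ be the constant of Definition~\ref{d:rigid}, and let $F_N\=\{x:x|_N\notin\fL_N(K)\}$. We claim that
\begin{equation}\label{e:disc}
D_n(\nu,\mu)\le(2+2J)\,\nu(F_{2N}),\qquad N\=Jn.
\end{equation}
By density we may assume that $\nu$ is periodic. Call a time $i$ of its orbit \emph{bad} if the orbit visits $F_N$ during $[i,i+N)$. At bad times the orbit is in $F_{2N}$. The claim is trivial if all times are bad, and follows from rigidity if none is.

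Otherwise each run of bad times has length at least $N$. Each run of good times is a path in $\Gamma_N(K)$, which splits into closed paths and at most $JN$ leftover edges. By rigidity, words of length $n$ occur along closed paths with exactly their $\mu$-frequencies. The bad and leftover times together have density at most $(1+J)\nu(F_{2N})$. This proves \eqref{e:disc}.

By telescoping the functions $x\mapsto h(x|_m0^\infty)$, write $h=h(0^\infty)+\sum_{m\in\D}h_m$, where $h_m$ depends on $m$ coordinates and $\|h_m\|_\infty\le C|h|_\omega a_m$. By \eqref{e:geom}, $\sum_{m\in\D}a_m\one_{F_{2Jm}}\le Cp_K$. The estimate now follows from \eqref{e:disc}. The last assertion follows because $\nu(p_K)>0$ for $\nu\ne\mu$.
\end{proof}

\section{Typical locking for exponents at least four}\label{s:A}

In this section we prove Theorem~\ref{t:A}. Let $\alpha\ge4$, and fix $f\in H^\omega$ and $\epsilon_0>0$. Being locked at a rigid measure is an open condition. By Lemma~\ref{l:lock}, it is enough to find a potential within $2\epsilon_0$ of $f$ that has a rigid maximizing measure. We may therefore assume that \emph{no potential within $2\epsilon_0$ of $f$ has a periodic maximizing measure}.

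Take $C_0$ and $r$ from Lemmas~\ref{l:closing} and~\ref{l:power}, with $M\=|f|_\omega+\epsilon_0$. Let $u$ be a word of length $n$ allowed in the support of a maximizing measure of some potential within $\epsilon_0$ of $f$. Then $u$ contains no $r$-th power. Hence \emph{two occurrences of $u$ in any sequence are more than $n/r$ apart}. The function $S_n\one_{[u]}$ is thus at most $r$, and it depends on $2n$ coordinates. It follows that
\begin{equation}\label{e:spread}
n\nu[u]\le r,\qquad n\bigl|\nu[u]-\nu'[u]\bigr|\le rD_{2n}(\nu,\nu')\qquad(\nu,\nu'\in\cM).
\end{equation}

\subsection{A nonlinear variational problem}

By Lemma~\ref{l:sum}, fix $\epsilon>0$ such that $\|\epsilon\sum_{m\in\D}a_mk_m\|_\omega\le\epsilon_0$ whenever $k_m$ depends on $m$ coordinates and $\|k_m\|_\infty\le3$. Using \eqref{e:potter}, choose successively $J\in\N$, then $S\in\D$ with $S\ge8Jr$, then an integer $B\ge2$, and then $S'\in\D$ with $S'\ge S$, so that for all $m\in\D$,
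\begin{equation}\label{e:const}
\frac{C_0a_m}{J}<\frac{\epsilon a_{2m}}4,\qquad\frac{C_0a_m}{B}<\frac{\epsilon a_{Sm}}4,\qquad\sum_{j\in\D,\ j>S'm}a_j\le\frac{a_{Sm}}2.
\end{equation}

Call a function of the vector $(\nu[u])_{|u|=m}$ \emph{admissible} if it is convex and $1$-Lipschitz on $\R^{\{0,1\}^m}$ for the $\ell^1$ norm. Its subgradients are functions of $m$ coordinates bounded by $1$. Let $H$ be the even function with $H(0)=0$ and $H'(z)=\min\{z/(r+1),1\}$ for $z\ge0$. The functions
\[
T_m(\nu)\=\max\Bigl\{0,\ \max_{\substack{A\subseteq\{0,1\}^m\\ \card A\le Bm}}\nu(A)-\tfrac12\Bigr\},\qquad H_m(\nu)\=\frac1m\sum_{|u|=m}H(m\nu[u])
\]
are admissible. Let $\{\Psi_m\}_{m\in\D}$ be an arbitrary third family of admissible functions. Let $\mu\in\cM$ maximize the continuous function
\begin{equation}\label{e:nonlinear}
\nu\longmapsto\nu(f)+\epsilon\sum_{m\in\D}a_m\bigl(T_m(\nu)+H_m(\nu)+\Psi_m(\nu)\bigr).
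\end{equation}
Put $K\=\supp\mu$ and $\fL_n\=\fL_n(K)$.

Call $m\in\D$ \emph{active} if $T_m(\mu)>0$. In that case let $A_m$ attain the inner maximum and put $t_m\=\one_{A_m}-\frac12$. Otherwise put $t_m\=0$. Thus $\nu(t_m)\le T_m(\nu)$, with equality at $\mu$. Let $h_m$ and $\psi_m$ be any subgradients of $H_m$ and $\Psi_m$ at $\mu$, and set
\[
f_1\=f+\epsilon\sum_{m\in\D}a_m(h_m+\psi_m),\qquad g\=f_1+\epsilon\sum_{m\in\D}a_mt_m.
\]
Then $\|g-f\|_\omega\le\epsilon_0$. Write
\[
\Rem H_m(\nu)\=H_m(\nu)-H_m(\mu)-\nu(h_m)+\mu(h_m)\ge0,
\]
and define $\Rem\Psi_m$ and $\Rem T_m$ in the same way. The maximality of $\mu$ in \eqref{e:nonlinear} says that
\[
\mu(g)-\nu(g)\ge\epsilon\sum_{m\in\D}a_m(\Rem T_m+\Rem H_m+\Rem\Psi_m)(\nu).
\]
Hence $\mu$ is $g$-maximizing, and
\begin{equation}\label{e:rem}
\Delta_g(\nu)\ge\epsilon a_m\bigl(\Rem H_m(\nu)+\Rem\Psi_m(\nu)\bigr)\qquad(m\in\D,\ \nu\in\cM).
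\end{equation}

We will show that $\mu$ is rigid for a suitable choice of $\Psi_m$. All constants obtained before this choice is made depend only on $\omega$, $f$, and $\epsilon_0$. In particular they do not depend on $\Psi_m$, $\mu$, or $\psi_m$.

\subsection{Short periodic orbits}

\begin{prop}\label{p:short}
There is $C_1$ such that for each $N\in\D$ there is a word $w_N$ with $N\le|w_N|\le C_1N$ and $\Delta_g(\nu_{w_N})\le C_0a_N$.
\end{prop}
\begin{proof}
We begin with a consequence of the pigeonhole principle.

\smallskip
\emph{Claim.} Let $m$ be active and $\|g'-f\|_\omega\le\epsilon_0$. If a $g'$-maximizing measure $\nu$ satisfies $\nu(A_m)\ge1/4$, then there is a word $w$ with
\begin{equation}\label{e:loop}
Jm\le|w|\le BSm,\qquad\Delta_{g'}(\nu_w)\le C_0ma_m/|w|.
\end{equation}

Indeed, some point of $\supp\nu$ visits $A_m$ at least $2JrBm$ times in its first $8JrBm$ steps. So some word of $A_m$ occurs there at least $Jr+1$ times. Its first and last occurrences are more than $Jm$ apart. Lemma~\ref{l:closing}(i) proves the claim.

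\smallskip
The scale $1$ is active, since $B\ge2$. We show that if $m$ is active, then so is some scale in $(m,S'm]$. Suppose not. Put
\[
g'\=f_1+\epsilon\sum_{j\in\D,\ j\le m}a_jt_j,\qquad\cJ(\nu)\=\nu(f_1)+\epsilon\sum_{j\in\D}a_jT_j(\nu).
\]
The remainders of $H_j$ and $\Psi_j$ are nonnegative, so $\mu$ also maximizes $\cJ$. By the last inequality in \eqref{e:const},
\begin{equation}\label{e:Jmax}
\max\cJ=\mu(g)\le Q(g')+\epsilon a_{Sm}/4.
\end{equation}
Let $\nu$ be $g'$-maximizing. Since $T_j(\nu)\ge\max\{0,\nu(t_j)\}$, we have $\cJ(\nu)\ge Q(g')-\epsilon a_m\nu(t_m)$. By \eqref{e:Jmax}, $\nu(t_m)\ge-1/4$, that is, $\nu(A_m)\ge1/4$.

Take $w$ as in \eqref{e:loop}. Let $j\=2m$ if $|w|\le Bm$, and $j\=Sm$ otherwise. In both cases $|w|\le Bj$, so $T_j(\nu_w)=1/2$. In both cases \eqref{e:const} gives $\Delta_{g'}(\nu_w)<\epsilon a_j/4$. Therefore
\[
\cJ(\nu_w)\ge\nu_w(g')+\epsilon a_j/2>Q(g')+\epsilon a_j/4,
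\]
which contradicts \eqref{e:Jmax}.

So for each $N\in\D$ there is an active $m\in[N,S'N]$. Apply the claim to $m$, $g$, and $\mu$.
\end{proof}

\subsection{Linear complexity}

\begin{prop}\label{p:linear}
There is $C_2\in\N$ such that for every $n\in\D$:
\begin{enumerate}
\item $\card\fL_n\le C_2n$.
\item $D_n(\nu,\mu)^2\le C_2\Delta_g(\nu)/a_n$ for all $\nu\in\cM$.
\item $n\mu[u]\ge1/C_2$ for all $u\in\fL_n$.
\end{enumerate}
\end{prop}
\begin{proof}
For $|u|=n$, put $z_u\=n|\nu[u]-\mu[u]|$. Since $n\mu[u]\in[0,r]$ and $H''=1/(r+1)$ on $(0,r+1)$,
\[
\Rem H_n(\nu)\ge\frac1{(2r+2)n}\sum_u\min\{z_u^2,z_u\}\ge\frac1{(2r+2)n}\sum_u\frac{z_u^2}{1+z_u}.
\]
Suppose that $A\subseteq\{0,1\}^n$ has full mass for $\nu$ or for $\mu$. Then $D_n(\nu,\mu)\le\frac2n\sum_{u\in A}z_u$. Also $\sum_{u\in A}(1+z_u)\le\card A+2n$. The Cauchy--Schwarz inequality and \eqref{e:rem} give
\begin{equation}\label{e:CS}
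D_n(\nu,\mu)^2\le C\bigl(2+n^{-1}\card A\bigr)\Delta_g(\nu)/a_n.
\end{equation}

Apply this at length $2n$ to $\nu_{w_N}$, where $N\ge n$. This measure is carried by at most $C_1N$ words. Using \eqref{e:potter} with $\alpha_1=7/2$, we obtain
\begin{equation}\label{e:54}
D_{2n}(\nu_{w_N},\mu)\le C(n/N)^{5/4}.
\end{equation}
Suppose that a word $u$ of length $n$ occurs in exactly one of $w_N^\infty$ and $w_{2N}^\infty$. The set $\{S_n\one_{[u]}>0\}$ then has measure $0$ for one of $\nu_{w_N}$, $\nu_{w_{2N}}$, and at least $n/(2C_1N)$ for the other. By \eqref{e:54}, this is impossible for $N\ge R_0n$, where $R_0\in\D$ is a constant. So the sequences $w_N^\infty$ with $N\ge R_0n$ all contain the same words of length $n$. These words include $\fL_n$, as we see by letting $N\to+\infty$ in \eqref{e:54}. This proves (i). Now (ii) follows from \eqref{e:CS} with $A=\fL_n$.

Let $R\in\D$ with $R\ge2$, and let $\nu$ be an $Rn$-cycle of $K$. By (i), its period is at most $CRn$. By Lemma~\ref{l:closing}(ii), statement (ii), and \eqref{e:spread},
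\begin{equation}\label{e:cycle}
\Delta_g(\nu)\le Ca_{Rn},\qquad n\bigl|\nu[u]-\mu[u]\bigr|\le C(a_{Rn}/a_n)^{1/2}\le CR^{-7/4}\qquad(u\in\fL_n).
\end{equation}
On words of length $Rn$, $\mu$ is a convex combination of $Rn$-cycles. So each $u\in\fL_n$ occurs in some $Rn$-cycle, and $n\mu[u]\ge cR^{-1}-CR^{-7/4}$. A fixed large $R$ gives (iii).
\end{proof}

\subsection{The Diophantine step}

Below, $n$ and $R$ always belong to $\D$. By \eqref{e:cycle}, there is $R_1\ge2$ such that
\begin{equation}\label{e:two-sided}
(2C_2)^{-1}\le n\nu[u]\le r\qquad(u\in\fL_n)
\end{equation}
for $\nu=\mu$ and for every $Rn$-cycle $\nu$ with $R\ge R_1$. For $u,v\in\fL_n$, write $x_\nu=x_\nu(u,v)\=\nu[u]/\nu[v]$. For a cycle, this is a ratio of numbers of occurrences in one period. Since $\alpha\ge4$, for each $R$ there is $n_0(R)$ such that $a_{Rn}\le2R^{-4}a_n$ for $n\ge n_0(R)$.

By \eqref{e:spread}, \eqref{e:cycle}, and \eqref{e:two-sided}, there is $C_3\ge1$ such that $x_\mu\in[1/C_3,C_3]$ and, for every $Rn$-cycle $\nu$ with $R\ge R_1$,
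\begin{gather}
x_\nu\text{ is a fraction with denominator at most }C_3R,\qquad|x_\nu-x_\mu|\le C_3D_{2n}(\nu,\mu),\label{e:frac}\\
|x_\nu-x_\mu|\le C_3R^{-2}\qquad\text{if }n\ge n_0(R).\label{e:approx}
\end{gather}
Let $E_R$ be the compact set of those $x\in[1/C_3,C_3]$ that lie within $C_3R^{-2}$ of a fraction with denominator at most $C_3R$. Put $E\=\bigcap_{R\ge R_1}E_R$.

\begin{lemma}\label{l:null}
The set $E$ has Lebesgue measure zero.
\end{lemma}
\begin{proof}
Let $x\in E$ be irrational, and suppose that $\eta\=|x-p/q|\le C_3R_1^{-2}$. Let $R$ be minimal with $C_3R^{-2}<\eta$. Then $R_1<R\le2\sqrt{C_3/\eta}$. The fraction provided by $x\in E_R$ differs from $p/q$ and lies within $2\eta$ of it. Hence $1/(C_3Rq)\le2\eta$, which gives $\eta\ge1/(16C_3^3q^2)$. So $x$ is badly approximable. The badly approximable numbers form a null set \cite{Kh64}.
\end{proof}

We can now choose $\Psi_m$. Take decreasing open sets $O_i$ with $E\subseteq O_i\subseteq(0,C_3+1)$ and $\sum_i\Leb(O_i)<+\infty$. Let $\varrho$ be a positive multiple of $\sum_{i\ge1}\one_{O_i}$ with $\int\max\{1,z\}\varrho(z)\,\mathrm dz\le1/2$. Put
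\[
G(s,t)\=\int\max\{s,zt\}\,\varrho(z)\,\mathrm dz,\qquad\Psi_m(\nu)\=\max_{\substack{A\subseteq\{0,1\}^m\\ \card A\le C_2m}}\frac1{C_2m}\sum_{u,v\in A}G(\nu[u],\nu[v]).
\]
The function $G$ is convex. In each variable it is nondecreasing and $\frac12$-Lipschitz. Hence $\Psi_m$ is admissible.

At $\mu$, the maximum is attained by a set $A$ of $\min\{C_2m,2^m\}$ most probable words. Let $\psi_m$ be the sum of subgradients at $\mu$ of the terms indexed by $u,v\in A$. This is a subgradient of $\Psi_m$ at $\mu$. Proposition~\ref{p:linear} applies to this choice, so $A\supseteq\fL_m$.

Let $u,v\in\fL_n$ and $z\ne x_\mu$. Linearize $\max\{s,zt\}$ at $(\mu[u],\mu[v])$. The remainder at $(\nu[u],\nu[v])$ is $\nu[v]\,|x_\nu-z|$ if $z$ is between $x_\mu$ and $x_\nu$, and $0$ otherwise. So for $\nu$ as in \eqref{e:two-sided},
\begin{equation}\label{e:remPsi}
\Rem\Psi_n(\nu)\ge\frac c{n^2}\sum_{u,v\in\fL_n}\biggl|\int_{x_\mu}^{x_\nu}|x_\nu-z|\,\varrho(z)\,\mathrm dz\biggr|.
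\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{t:A}]
Let $i$ be a large integer, to be fixed below. The constants $C$, $c$, and $C_4$ in this proof do not depend on $i$, $R$, or $n$.

By compactness, some finite intersection $E'$ of the sets $E_{R'}$, $R'\ge R_1$, is contained in $O_i$. Choose $R\ge R_1$ so that the closed $C_3R^{-2}$-neighborhood of $E'$ is also contained in $O_i$. Let $n$ be large, depending on $i$ and $R$, and let $\nu$ be an $Rn$-cycle. By \eqref{e:frac} and \eqref{e:approx}, for all $u,v\in\fL_n$ we have $x_\mu\in E'$, and the segment from $x_\mu$ to $x_\nu$ lies in $O_i$. On $O_i$ we have $\varrho\ge ci$. Since $\Delta_g(\nu)\le CR^{-4}a_n$, inequalities \eqref{e:rem} and \eqref{e:remPsi} yield
\[
n^{-2}\sum_{u,v\in\fL_n}(x_\nu-x_\mu)^2\le Ci^{-1}R^{-4}.
\]
Both measures give full mass to $\fL_n$, so
\[
\nu[u]-\mu[u]=\sum_{v\in\fL_n}\mu[v]\,\nu[v]\,\bigl(x_\nu(u,v)-x_\mu(u,v)\bigr).
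\]
By \eqref{e:two-sided}, Proposition~\ref{p:linear}(i), and the Cauchy--Schwarz inequality, we get $D_n(\nu,\mu)\le C_4i^{-1/2}R^{-2}$.

Now apply \eqref{e:frac} with $(n/2,2R)$ in place of $(n,R)$. For $u,v\in\fL_{n/2}$, the number $x_\nu$ is a fraction with denominator at most $2C_3R$, and it lies within $C_3C_4i^{-1/2}R^{-2}$ of $x_\mu$. Fix $i$ so that $2C_3C_4i^{-1/2}<(2C_3)^{-2}$. There is then only one such fraction.

Thus all $Rn$-cycles agree on words of length $n/2$. So do all invariant measures giving full mass to $\fL_{Rn}$, and $\mu$ is one of them. This holds for a fixed $R$ and all large $n\in\D$. Together with Proposition~\ref{p:linear}(i), it gives Definition~\ref{d:rigid} for all lengths, after enlarging the constant. So the $g$-maximizing measure $\mu$ is rigid, and $\|g-f\|_\omega\le\epsilon_0$.
\end{proof}

\section{Robust instability for exponents below four}\label{s:B}

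In this section $0<\alpha<4$, and we prove Theorem~\ref{t:B}. We first construct a tree of words, and then a potential that rewards them. When convenient, we identify an invariant measure with its extension to two-sided sequences.

Fix $\alpha_2\in(\alpha,4)$ and $\gamma\in(1/2,1)$ with $\gamma\alpha_2<2$. This choice is the only use of $\alpha<4$. For a large integer $R$, put
\[
L_k\=R^k,\qquad b_k\=a_{L_k},\qquad c_k\=L_kb_k,\qquad\theta_k\=b_{k+1}/b_k,\qquad\delta_k\=\theta_k^\gamma.
\]
By \eqref{e:potter}, $\theta_*\=\inf_k\theta_k\ge cR^{-\alpha_2}$, and $\sup_k\theta_k\to0$ as $R\to+\infty$. Let $\kappa$ be the absolute constant defined in the next subsection. For large $R$ and all $k\ge0$,
\begin{equation}\label{e:R}
\theta_k\le1/10,\qquad R^2\delta_k\ge1,\qquad\delta_k\ge16\theta_k,\qquad\kappa\delta_k^2\le10^{-6}\theta_k.
\end{equation}

\subsection{A tree of words}

A \emph{codeword} is a word $\mathsf{aa}\,u\,\mathsf{bbb}$, where $u$ is a nonempty concatenation of copies of $\mathsf{ba}$ and $\mathsf{bba}$. It contains $\mathsf{aa}$ only at its start and $\mathsf{bbb}$ only at its end. Hence two occurrences of codewords in a sequence are disjoint or identical. Each codeword contains all four words of length two.

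A codeword with $x$ letters $\mathsf a$ and $y$ letters $\mathsf b$ uses $2x-y-1$ copies of $\mathsf{ba}$ and $y-x-1$ copies of $\mathsf{bba}$. If $x$ is large and $5/4\le y/x\le7/4$, there are at least $2^{x/4-1}$ such codewords.

We define a rooted tree. Each node $v$ of depth $k$ carries two binary words $A_v$, $B_v$ with lengths in $[L_k,4L_k]$. We call these \emph{words of level $k$}. The root carries $0$ and $1$. Given $v$ of depth $k$ and $z=(x,y)\in\Z^2$, put
\[
\ell(z)\=x|A_v|+y|B_v|,\qquad s(z)\=y|B_v|/\ell(z).
\]
A direct calculation gives
\begin{equation}\label{e:det}
s(z')-s(z)=\frac{|A_v||B_v|\det(z,z')}{\ell(z)\ell(z')}.
\end{equation}

The children of $v$ are indexed by the primitive vectors $z$ with $4/3\le y/x\le5/3$ and $L_{k+1}\le\ell(z)\le2L_{k+1}$. These conditions define a convex subset of $[0,2R]^2$ of area at least $cR^2$. By M\"obius inversion, the number of primitive vectors in it is $6/\pi^2$ times its area, up to $O(R\log R)$. So there are between $c_*R^2$ and $4R^2$ children, where $c_*>0$ is absolute. Put $\kappa\=16/c_*$.

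For each child $z$, the integer solutions of $\det(z,z')=\lceil R^2\delta_k\rceil$ form a coset of $\Z z$. Choose the solution with $\ell(z)\le\ell(z')<2\ell(z)$. By \eqref{e:det},
\begin{equation}\label{e:width}
\delta_k/8\le s(z')-s(z)\le32\delta_k.
\end{equation}
Here $s(z)\in[1/4,20/23]$. So for large $R$, both $z$ and $z'$ have slope in $[5/4,7/4]$ and first entry at least $R/11$. We can therefore assign pairwise distinct codewords to all the vectors $z$, $z'$ of all children of $v$, with these vectors as letter counts.

For the child $u$ indexed by $z$, obtain $A_u$ and $B_u$ from the codewords of $z$ and $z'$ by substituting $A_v$ for $\mathsf a$ and $B_v$ for $\mathsf b$. Their lengths lie in $[L_{k+1},4L_{k+1}]$. For $W\in\{A_u,B_u\}$, let $s_W$ be the proportion of $W$ covered by $B_v$. Thus $s_{A_u}=s(z)$ and $s_{B_u}=s(z')$.

Let $I_v\=\bigcup_u[s_{A_u},s_{B_u}]$, where $u$ ranges over the children of $v$. By \eqref{e:det}, the left endpoints are at least $1/(4R^2)$ apart. Each interval has length at least $1/(8R^2)$. Hence
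\begin{equation}\label{e:cover}
\Leb(I_v)\ge c_*/8=2/\kappa.
\end{equation}

A \emph{block} of level $k$ in a sequence is an occurrence of a word of level $k$.

\begin{lemma}\label{l:blocks}
Two overlapping blocks of the same level have the same position, belong to the same node, and are the same one of its two words. Consequently, any two blocks are nested or disjoint.
\end{lemma}
\begin{proof}
This is clear at level $0$. Suppose that two blocks of level $k+1$ overlap. By induction, their constituents of level $k$ coincide on the overlap, so they all belong to one node. The two codewords then overlap, so they are identical. The last assertion holds because each block is tiled by blocks of every lower level.
\end{proof}

Let $X_v$ be the subshift of all shifts of infinite concatenations of $A_v$ and $B_v$. Lemma~\ref{l:blocks} has three consequences. The sets $X_v$ of a given depth are disjoint. A periodic sequence has no block longer than its period. For a word $W$ of the tree, every block of $W^\infty$ lies inside one copy of $W$.

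\begin{rem}[An aperiodic rigid measure]\label{r:aperiodic}
Consider the primitive substitution $\vartheta(0)=0010110111$, $\vartheta(1)=0011010111$. Its subshift has linear complexity. Both images are codewords, so the proof of Lemma~\ref{l:blocks} applies and the subshift is aperiodic. A two-sided sequence whose factors of length $2\cdot10^k$ are allowed is a concatenation of $\vartheta^k(0)$ and $\vartheta^k(1)$. In it, $\vartheta^{k-1}(0)$ and $\vartheta^{k-1}(1)$ occur in the ratio $4:6$, and each is followed by $\vartheta^{k-2}(0)$. This determines the frequencies of all words of length $10^{k-2}$. So the invariant measure is rigid. By Lemma~\ref{l:lock} with $g=0$, some potential is locked at it, whatever the exponent.
\end{rem}

\subsection{The potential}

For each node $v$, define
\[
\tau_v(s)\=-1+2\,\frac{\Leb(I_v\cap(-\infty,s])}{\Leb(I_v)},\qquad r_v(s)\=3-\int_0^s\tau_v.
\]
The function $r_v$ is concave on $\R$, and $2\le r_v\le4$ on $[0,1]$. Its derivative is $\kappa$-Lipschitz by \eqref{e:cover}. Also $\tau_v(I_v)=[-1,1]$.

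Suppose that the coordinate $4L_{k+1}$ of $x$ lies in a block $W$ of level $k+1$, whose node is a child of $v$. Then put $f_k(x)\=b_kr_v(s_W)$. Otherwise put $f_k(x)\=0$.

A \emph{cut} is a position between two consecutive coordinates. A \emph{$k$-defect} is a cut at the right end of a block of level $k$ that is neither interior to a block of level $k+1$ nor the meeting point of two blocks of level $k+1$ with the same node. Distinct $k$-defects are at least $L_k$ apart. Let $\lambda_k(\nu)$ be their frequency under $\nu\in\cM$. Put $\pi_k(x)\=b_k$ if one of the $L_k$ cuts following the coordinate $4L_{k+1}$ is a $k$-defect, and $\pi_k(x)\=0$ otherwise. Then
\[
\nu(\pi_k)=c_k\lambda_k(\nu).
\]
If $v$ has depth $k$, then $\pi_i$ vanishes on $X_v$ for all $i<k$.

Both $f_k$ and $\pi_k$ depend on $9L_{k+1}$ coordinates. By Lemma~\ref{l:sum}, $f\=\sum_{k\ge0}f_k$ and $\pi\=\sum_{k\ge0}\pi_k$ belong to $H^\omega$.

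Let $W$ be a word of level $k$, and let $y\in\Sigma$ begin with a word $W'$ of the tree. Let $j$ be the depth of the last common ancestor of their nodes, where a node counts as its own ancestor. If $j\ge1$, then $y$ and $W^\infty$ share at least $L_{j-1}$ symbols, since every codeword begins with $\mathsf a$. With $L_{-1}\=1$, every $g\in H^\omega$ therefore satisfies
\[
\bigl|S_{|W|}g(Wy)-S_{|W|}g(W^\infty)\bigr|\le|g|_\omega\sum_{n=1}^{4L_k}a_{\max\{n,L_{j-1}\}}\le4\theta_*^{-1}|g|_\omega\sum_{i=j}^kc_i.
\]
Put $\eta\=\min\{\theta_*^2/40,\,b_0/2\}$. For $\|g\|_\omega<\eta$ we obtain
\begin{equation}\label{e:junction}
\bigl|S_{|W|}g(Wy)-|W|\,\nu_W(g)\bigr|\le\frac{\theta_*}{10}\sum_{i=j}^kc_i.
\end{equation}

Fix $\zeta\in H^\omega$ with $0\le\zeta\le\Lambda\pi$ for some $\Lambda\ge0$. Any such $\zeta$ works in this section; we will specify one in Section~\ref{s:C}. Define
\begin{equation}\label{e:U}
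U\=\{f+g-\pi-\zeta:\|g\|_\omega<\eta\}.
\end{equation}

\subsection{Renormalization of the energy difference}

Fix $g$ with $\|g\|_\omega<\eta$. For a word $W$ of the tree put $e(W)\=\nu_W(f+g)$, and let $Q^*\=\sup_We(W)$. For $v$ of depth $k$, put
\[
M_v\=\max\{e(A_v),e(B_v)\},\qquad q_v\=\bigl(e(B_v)-e(A_v)\bigr)/b_k.
\]
Call $v$ \emph{competitive} if $M_v\ge Q^*-6b_k$.

Let $\nu$ be an invariant measure on $X_v$, and let $s$ be the proportion of coordinates covered by $B_v$. The functions $f_i$ with $i<k$ only reward blocks inside copies of $A_v$ and $B_v$. So \eqref{e:junction} with $j=k$ gives
\begin{equation}\label{e:additive}
\Bigl|\nu(f+g)-e(A_v)-b_kq_vs-\sum_{i\ge k}\nu(f_i)\Bigr|\le\frac{b_{k+1}}{10},\qquad0\le\sum_{i\ge k}\nu(f_i)\le5b_k.
\end{equation}
In particular, for a word $W$ of a child of $v$,
\begin{equation}\label{e:child}
\bigl|e(W)-e(A_v)-b_k\chi(s_W)\bigr|\le b_{k+1}/10,\qquad\text{where }\chi(s)\=q_vs+r_v(s).
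\end{equation}

\begin{prop}[Trapping]\label{p:trap}
If $v$ is competitive, then $|q_v|\le1$. Moreover, $e(W)<Q^*$ for every word $W$ of the tree.
\end{prop}
\begin{proof}
At the root, $|q_v|=|g(1^\infty)-g(0^\infty)|/b_0\le1$. Let $u$ be a competitive child of a node $v$ of depth $k$. By \eqref{e:child}, $M_u\le M_v+4b_k+b_{k+1}$. So $v$ is competitive, and $|q_v|\le1$ by induction.

Since $q_v\in\tau_v(I_v)$, the concave function $\chi$ attains its maximum $\chi^*$ over $\R$ at a point of $I_v$. By \eqref{e:width}, this point is within $32\delta_k$ of $s_{W^*}$ for a word $W^*$ of some child. Hence $\chi(s_{W^*})\ge\chi^*-\kappa(32\delta_k)^2\ge\chi^*-\theta_k$.

One of the two words $W$ of $u$ satisfies $e(W)\ge Q^*-6b_{k+1}\ge e(W^*)-6b_{k+1}$. By \eqref{e:child}, $\chi(s_W)\ge\chi^*-9\theta_k$. Since $\chi'$ is $\kappa$-Lipschitz, we have $\chi^*\ge\chi(s)+\chi'(s)^2/(2\kappa)$ for all $s$. Thus $|\chi'(s_W)|\le\sqrt{18\kappa\theta_k}$. By \eqref{e:width} and \eqref{e:R},
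\[
|\chi(s_{B_u})-\chi(s_{A_u})|\le32\delta_k\sqrt{18\kappa\theta_k}+\kappa(32\delta_k)^2\le\theta_k/2.
\]
Now \eqref{e:child} gives $|q_u|\le1/2+1/5<1$, which completes the induction.

Suppose that $M_v=Q^*$ for some $v$ of depth $k$. Then $|q_v|\le1$, and every word $W$ of a child has $e(W)\ge M_v-b_k+2b_k-b_{k+1}>Q^*$. This is impossible.
\end{proof}

\begin{prop}\label{p:ground}
Let $\phi=f+g-\pi-\zeta\in U$. Then:
\begin{enumerate}
\item $\nu(f+g)\le Q^*+\frac12\nu(\pi)$ for all $\nu\in\cM$.
\item $Q(\phi)=Q^*$.
\item For each $k$, every ergodic $\phi$-maximizing measure is supported on $X_v$ for a competitive node $v$ of depth $k$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) By density we may assume that $\nu$ is periodic. The two-sided periodic sequence is partitioned by its maximal blocks. A maximal block $W$ contributes exactly $|W|\nu_W(f)$ to the sum of $f$ over a period. Let $k$ be its level, let $W'$ be the next maximal block, and let $j$ be as in \eqref{e:junction}. The cut between $W$ and $W'$ is an $i$-defect for each $i\in[j,k]$. Summing \eqref{e:junction} over a period proves (i).

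(ii) By (i), $\nu(\phi)\le Q^*-\frac12\nu(\pi)$ for all $\nu$. Each level has finitely many words, so by Proposition~\ref{p:trap} the supremum $Q^*$ is approached along words $W$ whose levels $k$ tend to infinity. For these words, $\nu_W(\pi+\zeta)\le2(1+\Lambda)b_k\to0$.

(iii) By the proof of (ii), a maximizing measure $\nu$ has $\nu(\pi)=0$, and so $\nu(f+g)=Q^*$. Almost every two-sided sequence has no defects. By induction on $k$, such a sequence is tiled by blocks of a single node $v$ of depth $k$. If $\nu$ is ergodic, this node is almost surely constant. Then \eqref{e:additive} gives $Q^*\le M_v+6b_k$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:B}]
Take $U$ from \eqref{e:U}. A periodic sequence has blocks of bounded length, so Proposition~\ref{p:ground}(iii) excludes periodic maximizing measures.

Let $\phi\in U$, and let $J$ be a nondegenerate compact interval with $\phi_t\=\phi+t\one_{[1]}\in U$ for all $t\in J$. For $v$ of depth $k$, let $J_v$ be the set of $t\in J$ for which some $\phi_t$-maximizing measure is supported on $X_v$. These finitely many sets are closed, and they cover $J$.

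Replace $g$ by $g+t\one_{[1]}$. Then $e(B_v)-e(A_v)$ is affine in $t$, with slope $\rho_v\=\nu_{B_v}[1]-\nu_{A_v}[1]$. This slope is $1$ at the root, and $\rho_u=(s_{B_u}-s_{A_u})\rho_v$ for each child $u$ of $v$. By \eqref{e:width} and \eqref{e:R},
\[
\rho_v\ge\prod_{i<k}(2\theta_i)=2^kb_k/b_0.
\]
For $t\in J_v$, Propositions~\ref{p:trap} and~\ref{p:ground} give $|e(B_v)-e(A_v)|\le b_k$. So $J_v$ has diameter at most $2^{1-k}b_0$.

Letting $k\to+\infty$, we see that no ergodic measure is maximizing for two different values of $t$. Hence $\phi$ is not locked. For large $k$ no single $J_v$ covers the connected set $J$, so two of these closed sets meet. At a common point $t$, the potential $\phi_t$ has ergodic maximizing measures on two disjoint sets $X_v$ and $X_{v'}$.
\end{proof}

\section{Divergence and failure of large deviations}\label{s:C}

In this section we prove Theorem~\ref{t:C}. We keep the notation of Section~\ref{s:B} and assume in addition that $\omega$ is Dini. Then $\sum_kc_k<+\infty$.

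We use the Ruelle--Perron--Frobenius theorem for summable variations \cite{Wa75,FJ01} in the following form. For $\psi\in H^\omega$ there is a continuous $u_\psi>0$ with
\[
\sum_{\sigma y=x}e^{\psi(y)}u_\psi(y)=e^{P(\psi)}u_\psi(x),\qquad\var_n\log u_\psi\le|\psi|_\omega\widetilde a_n\quad(n\ge0).
\]
Put $\widehat\psi\=\psi-P(\psi)+\log u_\psi-\log u_\psi\circ\sigma\le0$. The unique equilibrium state $\mu_\psi$ satisfies
\begin{equation}\label{e:RPF}
\mu_\psi(Z)=\int\sum_{\sigma^ny=x}\one_Z(y)\,e^{S_n\widehat\psi(y)}\,\mathrm d\mu_\psi(x)
\end{equation}
for all Borel sets $Z$ and all $n\in\N$.

\subsection{Selecting a ground state}

\begin{lemma}\label{l:entropy}
Let $C_5\=2\log(8R^2)$. For all $\nu\in\cM$ and $n\ge0$,
\[
h_\nu\le C_5\Bigl(L_n^{-1}+\sum_{i<n}\lambda_i(\nu)\Bigr).
\]
\end{lemma}
\begin{proof}
Partition a two-sided sequence into the blocks that are maximal among those of level at most $n$. Let $\lambda$ be the frequency of the cuts between them. After inducing on these cuts, the blocks form a stationary process that determines the sequence. By Abramov's formula, $h_\nu$ is at most $\lambda$ times the conditional entropy of a block $W'$ given the preceding block $W$.

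Let $k$ and $k'$ be their levels, and let $j$ be the depth of the last common ancestor of their nodes. Given $W$, $j$, and $k'$, there are at most $2(4R^2)^{k'-j}$ choices of $W'$. So for each $W$ the weights $(8R^2)^{-(k-j+1)-(k'-j+1)}$ sum over $W'$ to at most $1$. By stationarity $k$ and $k'$ have the same mean. Hence the conditional entropy is at most $C_5\,\mathbb E(k-j+1)$.

The cut between $W$ and $W'$ is an $i$-defect for each $i\in[j,k]$ with $i<n$. Cuts with $k=n$ have frequency at most $1/L_n$. Therefore $\lambda\,\mathbb E(k-j+1)\le L_n^{-1}+\sum_{i<n}\lambda_i(\nu)$.
\end{proof}

We now specify $\zeta$. Choose $d_0\in\N$ with $R^{d_0}\ge20C_5$, and put $\Lambda\=200C_5\theta_*^{-d_0}$. Choose an integer $d_1\ge d_0$ with $2\Lambda\le10^{d_1}$. Let $Y_1,Y_2,\dots$ be a list in which every clopen subset of $\Sigma$ appears infinitely often.

Since $c_k\to0$, we can successively choose integers $l_i\le m_i$, with $l_{i+1}>m_i+d_1$, such that $Y_i$ depends on the first $l_i$ coordinates and
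\begin{equation}\label{e:mi}
c_{m_i}=\min_{j\le m_i}c_j,\qquad c_j\ge400C_5\,c_{m_i}\quad\text{for all }j<l_i.
\end{equation}
Put
\[
\zeta_i\=\Lambda\sum_{j=l_i}^{m_i+d_1}\pi_j,\qquad\zeta\=\sum_{i\ge1}\one_{\Sigma\smallsetminus Y_i}\,\zeta_i.
\]
By Lemma~\ref{l:sum}, $\zeta\in H^\omega$ and $\sup_i\|\zeta_i\|_\omega<+\infty$. Clearly $0\le\zeta\le\Lambda\pi$. From now on, $U$ is the set \eqref{e:U} for this $\zeta$.

\begin{prop}\label{p:select}
Let $\phi\in U$, let $K$ be the support of an ergodic $\phi$-maximizing measure, and let $V\supseteq K$ be clopen. For each $c>0$, there are arbitrarily large $\beta$ such that
\[
\mu_{\beta\phi}\bigl\{x:\sigma^jx\notin V\text{ for all }0\le j<\lceil e^{c\beta}\rceil\bigr\}\le e^{-\beta}.
\]
\end{prop}
\begin{proof}
Write $\phi=f+g-\pi-\zeta$. Take a large $i$ with $Y_i=V$, and put
\[
m\=m_i,\qquad\beta\=1/(200c_m),\qquad\phi'\=f+g-\pi-\zeta_i.
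\]
Then $\phi\le\phi'$ outside $V$. We compare the pressures of $\beta\phi$ and $\beta\phi'$.

Let $v$ be the competitive node of depth $m$ with $K\subseteq X_v$. The set $K$ also lies in $X_u$ for a child $u$ of $v$. So all four products of two words of $v$ are allowed in $K$, and $\fL_{L_m}(X_v)=\fL_{L_m}(K)$. Hence $X_v\subseteq V$.

Let $\nu$ be the invariant measure on $X_v$ obtained by concatenating $A_v$ and $B_v$ independently with equal probabilities. The parsing is unique, so $h_\nu\ge(\log2)/(4L_m)$. By \eqref{e:additive} and Proposition~\ref{p:trap}, $\nu(f+g)\ge Q^*-8b_m$. Also $\nu(\pi)\le2b_m$. Since $X_v\subseteq Y_i$, we have $\nu(\zeta)\le\Lambda\sum_{j>m+d_1}b_j\le b_m$. Therefore
\[
P(\beta\phi)\ge\beta Q^*+\frac{\log2}{4L_m}-11\beta b_m\ge\beta Q^*+\frac1{10L_m}.
\]

Now put $n\=m+d_0$. By \eqref{e:mi}, $\beta c_j/2\ge C_5$ for $j<l_i$. For $l_i\le j<n$ we have $c_j\ge\theta_*^{d_0}c_m$, so $\beta\Lambda c_j\ge C_5$. Proposition~\ref{p:ground}(i) then gives $\beta\nu'(\phi')\le\beta Q^*-C_5\sum_{j<n}\lambda_j(\nu')$ for all $\nu'\in\cM$. By Lemma~\ref{l:entropy},
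\[
P(\beta\phi')\le\beta Q^*+\frac{C_5}{L_n}\le\beta Q^*+\frac1{20L_m}.
\]

Let $T\=\lceil e^{c\beta}\rceil$, and let $Z$ be the set in the statement. On $Z$ we have $S_T\phi\le S_T\phi'$. The oscillations of $\log u_{\beta\phi}$ and $\log u_{\beta\phi'}$ are at most $C\beta$, with $C$ independent of $i$. By \eqref{e:RPF},
\[
\mu_{\beta\phi}(Z)\le e^{C\beta-TP(\beta\phi)}\sup_x\sum_{\sigma^Ty=x}e^{\beta S_T\phi'(y)}\le\exp\Bigl(2C\beta-\frac T{20L_m}\Bigr).
\]
By \eqref{e:mi}, $mc_m\le2\sum_{j\ge m/2}c_j\to0$. So $\log L_m=o(\beta)$, and the last bound is at most $e^{-\beta}$ for large $i$.
\end{proof}

\subsection{Transitions between two ground states}

\begin{lemma}\label{l:flux}
Suppose that $\phi_0\in H^\omega$ has ergodic maximizing measures $\mu_1$, $\mu_2$ with disjoint supports $K_1$, $K_2$. Let $p\=p_{K_1\cup K_2}$ and $\phi\=\phi_0-\epsilon p$, where $\epsilon>0$. Then there are disjoint clopen sets $V_1\supseteq K_1$, $V_2\supseteq K_2$ and $c>0$ such that
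\[
\mu_{\beta\phi}(Z_{12})=\mu_{\beta\phi}(Z_{21})\le e^{-2c\beta}\qquad\text{for all large }\beta.
\]
Here $Z_{ij}$ is the set of points of $V_i$ whose first return to $V_1\cup V_2$ is in $V_j$.
\end{lemma}
\begin{proof}
The equality holds because the first return map preserves the measure.

Put $G_\beta\=\beta^{-1}\widehat{\beta\phi}\le0$. These functions are equicontinuous, and
\begin{equation}\label{e:distG}
|S_nG_\beta(x)-S_nG_\beta(y)|\le3|\phi|_\omega\widetilde a_M\qquad\text{if }x|_{n+M}=y|_{n+M},\ M\ge0.
\end{equation}
We have $Q(\phi)=Q(\phi_0)$ and $\mu_i(G_\beta)=Q(\phi)-P(\beta\phi)/\beta\to0$. Hence $G_\beta\to0$ uniformly on $K_1\cup K_2$. Since $P(\beta\phi)\ge\beta Q(\phi_0)$, every point $x$ of period $n$ satisfies $S_nG_\beta(x)\le-\epsilon S_np(x)$. Comparing an arbitrary $x$ with $(x|_n)^\infty$, we get
\begin{equation}\label{e:long}
S_nG_\beta(x)\le C-\epsilon S_np(x).
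\end{equation}

Choose $M_0$ such that $K_1$ and $K_2$ have no common word of length $M_0$, and put $\delta\=\epsilon a_{M_0}/4$. Choose $M>M_0$ with $12|\phi|_\omega\widetilde a_M\le\delta$. Let $V_i$ be the union of the cylinders of the words of $\fL_M(K_i)$. An orbit that visits both $V_1$ and $V_2$ contains a word of length $M_0+1$ not allowed in $K_1\cup K_2$. So on a periodic orbit of this kind, the sum of $G_\beta$ over a period is at most $-4\delta$.

Take any orbit segment from $V_1$ to $V_2$ and any orbit segment from $V_2$ to $V_1$. By ergodicity, any two words of $\fL_M(K_i)$ are joined by an orbit segment in $K_i$ of bounded length. Use two such connections to join the given segments into a periodic orbit. This orbit follows each of the four pieces with $M$ extra symbols of agreement. By \eqref{e:distG}, the total error in the sum of $G_\beta$ is at most $\delta$. For large $\beta$ the two connections together contribute at least $-\delta$. So the sums of $G_\beta$ along the two given segments add up to at most $-2\delta$.

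It follows that for each large $\beta$ there is $(i,j)\in\{(1,2),(2,1)\}$ such that every segment from $V_i$ to $V_j$ has sum at most $-\delta$. Outside $V_1\cup V_2$ we have $p\ge a_M$. Splitting $Z_{ij}$ according to the return time $n$, we deduce from \eqref{e:RPF} and \eqref{e:long} that
\[
\mu_{\beta\phi}(Z_{ij})\le\sum_{n\ge1}2^n\exp\bigl(\beta\min\{-\delta,\ C-\epsilon a_M(n-1)\}\bigr)=O(e^{-\delta\beta}).
\]
Take $c\=\delta/3$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:C}]
By Theorem~\ref{t:B}(ii), the potentials $\phi\in U$ of the form described in Lemma~\ref{l:flux} are dense in $U$. Fix one, with its sets $V_1$, $V_2$ and its constant $c$. Both $\mu_1$ and $\mu_2$ are $\phi$-maximizing.

Let $T\=\lceil e^{c\beta}\rceil$. A point of $V_2$ either avoids $V_1$ at all times $0\le j<T$, or visits $Z_{21}$ at one of these times. By Proposition~\ref{p:select} for $V_1$, and by Lemma~\ref{l:flux}, there are arbitrarily large $\beta$ with
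\[
\mu_{\beta\phi}(V_2)\le e^{-\beta}+\lceil e^{c\beta}\rceil e^{-2c\beta}.
\]
So $\liminf_{\beta\to+\infty}\beta^{-1}\log\mu_{\beta\phi}(V_2)<0$. By symmetry, $\mu_{\beta\phi}(V_1)\to0$ along another sequence.

Every accumulation point of $\mu_{\beta\phi}$ is $\phi$-maximizing, and hence supported on $K_1\cup K_2$. Thus $\mu_{\beta\phi}(V_1\cup V_2)\to1$, and $\limsup_{\beta\to+\infty}\mu_{\beta\phi}(V_2)=1$. The theorem holds with $V\=V_2$.
\end{proof}

\end{document}
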